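\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Several point particles: reduction to the heat equation]{Several point particles in a 1D viscous compressible fluid: Pointwise estimates by reduction to the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koike's pointwise estimates for a 1D viscous compressible fluid containing several point particles, and hence of the $t^{-3/2}$ law for their velocities. The original proof analyzes Green's functions built from infinitely many reflections and refers to two earlier papers for the nonlinear estimates. Ours uses neither the Laplace transform nor a Green's function of the system. An energy estimate and interpolation show that each time derivative gains a factor $t^{-1/2}$. A change of unknowns then leaves a scalar heat equation in which the particles are an error term. One argument gives global existence and both of Koike's estimates, under weaker assumptions on the data.
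\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Long-time behavior of a single particle}
How fast a solid comes to rest in an unbounded fluid depends on how the fluid carries momentum away from it. In one dimension, Liu~\cite{Liu78} obtained the bound $O(t^{-3/2})$ for the velocity of a point particle in an inviscid gas. For a viscous Burgers fluid, which has no sound waves, V\'azquez and Zuazua~\cite{VZ03} found the slower rate $t^{-1/2}$.

The viscous compressible case is due to Koike. He proved the bound $O(t^{-3/2})$ in~\cite{K1} and determined when it is attained in~\cite{K2}. The fluid velocity decays only like $t^{-1/2}$ in the maximum norm, so both results require estimates that are pointwise in space. Koike obtained them by extending the Green's function method of Zeng~\cite{Zeng94} and Liu and Zeng~\cite{LZ97}.

\subsection{Long-time behavior of several particles}
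In~\cite{K3}, Koike extended his two pointwise estimates to several particles. Waves now bounce between the particles, and the Green's functions become infinite series, which he estimates through their Laplace transforms. For global existence and for the long nonlinear estimates he refers to the arguments of~\cite{K1,K2}. We know of no other proof. The finer expansions later obtained for the fluid without particles~\cite{K4,LSWX26} also rely on Green's functions of the system.

Here we prove the theorems of~\cite{K3}, including their existence and nonlinear parts, using no kernel other than the heat kernel. The starting point is that time derivatives preserve the conditions at the particles. A plain energy estimate bounds the $m$-th time derivative of the solution by $t^{3-m/2}$ times the spatial weight of the data. The loss $t^3$ does not depend on $m$, so interpolation all but removes it. The force exerted by a particle is a time derivative of its velocity, and is thus small enough to be put into the remainder. Reflections never have to be followed.

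Several ingredients are borrowed. The asymptotic profiles are those of~\cite{LZ97,K2}. Differentiating in time to respect boundary conditions is classical~\cite{MN83}, as are the use of the stress as an unknown (cf.~\cite{KS77}) and interpolation between a sharp low norm and a rough high norm. Removing a source that travels at another speed, by writing $\partial_x$ as a difference of two transport operators, is a standard device for diffusion waves; see~\cite{LZ97,BPW08}. Smoothness in time is obtained by Angenent's parameter trick~\cite{An90}. Our contribution is the reduction that results from combining them.

We formulate the problem below, state the results in Section~\ref{sec:main}, and prove them in Section~\ref{sec:proofs}.

\subsection{Motion of finitely many point particles: Formulation}
We use the Lagrangian mass coordinate, in which particles of masses $\mu_1,\dots,\mu_J>0$ sit at fixed points $x_1<\dots<x_J$. Put $\R_*=\R\setminus\{x_1,\dots,x_J\}$ and $\jump{g}(x)=g(x_+)-g(x_-)$. The specific volume $v>0$, the fluid velocity $u$, and the particle velocities $V_j$ satisfy
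\begin{equation}\label{eq:main}
\begin{dcases}
v_t=u_x,\qquad u_t+p(v)_x=\nu(u_x/v)_x, & x\in\R_*,\ t>0,\\
u(x_{j\pm},t)=V_j(t),\qquad \mu_jV_j'(t)=\jump{-p(v)+\nu u_x/v}(x_j,t), & t>0,\\
(v,u,V_j)|_{t=0}=(v_0,u_0,V_j^0).
\end{dcases}
\end{equation}
The viscosity $\nu$ is a positive constant. As in~\cite{K1}, the pressure $p$ is smooth, with $p'(1)<0$ and $p''(1)\neq0$. The theorems of~\cite{K3} are stated for two unit masses at $0$ and $1$.

\section{Main theorem}\label{sec:main}

\subsection{Preliminaries}
Let $c=\sqrt{-p'(1)}$, $\lambda_1=c$, $\lambda_2=-c$, $i'=3-i$, and $\gamma_i=(-1)^i\nu/(4c)$. The characteristic components and their masses are
\[
u_i=\frac{p''(1)}{4c^2}\bigl(u-\lambda_i(v-1)\bigr),\qquad
M_i=\int_\R u_{0i}\,dx+\frac{p''(1)}{4c^2}\sum_j\mu_jV_j^0,
\]
where $u_{0i}=u_i|_{t=0}$. Throughout the paper, $\|\cdot\|_k$ is the norm of $H^k(\R_*)$ and
\[
T=t+1,\qquad \jb{x}=1+|x|,\qquad d_i=|x-\lambda_iT|+\sqrt T .
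\]
The diffusion wave $\theta_i$ is the self-similar solution of mass $M_i$ of
$\partial_t\theta_i+\lambda_i\partial_x\theta_i+\partial_x(\theta_i^2/2)=\frac\nu2\partial_x^2\theta_i$, namely
\begin{equation}\label{eq:theta}
\theta_i=\sqrt{\frac{\nu}{2T}}\,
\frac{(e^{M_i/\nu}-1)e^{-y^2}}{\sqrt\pi+(e^{M_i/\nu}-1)\int_y^\infty e^{-r^2}dr},
\qquad y=\frac{x-\lambda_iT}{\sqrt{2\nu T}} .
\end{equation}
The bi-diffusion wave $\xi_i$ solves, on the whole line,
\[
\partial_t\xi_i+\lambda_i\partial_x\xi_i+\partial_x(\theta_i\xi_i)+\partial_x(\theta_{i'}^2/2)=\tfrac\nu2\partial_x^2\xi_i,\qquad \xi_i|_{t=0}=0 .
\]
The weights of~\cite{K3} are
\begin{align*}
\Phi_i&=[(x-\lambda_iT)^2+T]^{-3/4}+[|x-\lambda_{i'}T|^3+T^2]^{-1/2},\\
\Psi_i&=[(x-\lambda_iT)^2+T]^{-7/8}+[|x-\lambda_{i'}T|^7+T^5]^{-1/4}.
\end{align*}
The compatibility conditions involve the stress and its formal time derivative,
\[
\mathcal C_1(v,u)=-p(v)+\nu\frac{u_x}{v},\qquad
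\mathcal C_2(v,u)=-p'(v)u_x+\frac\nu v\,\mathcal C_1(v,u)_{xx}-\nu\frac{u_x^2}{v^2}.
\]

\subsection{Pointwise estimates and the velocities of the particles}

\begin{thm}\label{thm:main}
Let $n\in\{2,3\}$ and $3/2\le\alpha\le7/4$. There are $\delta_*,C>0$ with the following property. Suppose that $v_0-1,u_0\in H^{2n}(\R_*)$ satisfy
\begin{equation}\label{eq:compat}
u_0(x_{j\pm})=V_j^0,\qquad
\mu_j\,\mathcal C_k(v_0,u_0)_x(x_{j\pm})=\jump{\mathcal C_k(v_0,u_0)}(x_j)\qquad(1\le k<n,\ 1\le j\le J)
\end{equation}
and
\[
\delta\coloneqq\sum_{i=1}^2\Bigl\{\|u_{0i}\|_{2n}+\sup_{x\in\R_*}\jb{x}^\alpha|u_{0i}(x)|\Bigr\}\le\delta_* .
\]
Then \eqref{eq:main} has a unique global solution in the class
\begin{equation}\label{eq:class}
\begin{aligned}
v-1&\in C([0,\infty);H^{2n}(\R_*))\cap C^1([0,\infty);H^{2n-1}(\R_*)),\\
u&\in C([0,\infty);H^{2n}(\R_*))\cap C^1([0,\infty);H^{2n-2}(\R_*)),\\
u_x&\in L^2(0,\infty;H^{2n}(\R_*)),\qquad V_j\in C^n([0,\infty)).
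\end{aligned}
\end{equation}
For $t\ge0$, $x\in\R_*$, and $i=1,2$, it satisfies
\begin{gather}
\|(v-1,u)(t)\|_{2n}+\Bigl(\int_0^\infty\|u_x(s)\|_{2n}^2\,ds\Bigr)^{1/2}+\sum_j\sum_{k=0}^n|\partial_t^kV_j(t)|\le C\delta,\label{eq:sobolev}\\
|u_i-\theta_i-\xi_i-\gamma_{i'}\partial_x\theta_{i'}|\le C\delta\,d_i^{-\alpha}\bigl(1+T^{5/4}d_{i'}^{-3/2}\bigr).\label{eq:pw}
\end{gather}
\end{thm}

The estimates in the form given in~\cite{K3} follow at once.

\begin{cor}\label{cor:koike}
In Theorem~\ref{thm:main} we have $|u_i-\theta_i|\le C\delta\Phi_i$ and $|V_j(t)|\le C\delta T^{-3/2}$. If $\alpha=7/4$, then also $|u_i-\theta_i-\xi_i-\gamma_{i'}\partial_x\theta_{i'}|\le C\delta\Psi_i$.
\end{cor}

We can also identify the leading term of the velocities.

\begin{cor}\label{cor:V}
Let $\alpha=7/4$ in Theorem~\ref{thm:main} and put $e_i=\int_\R\theta_i(x,0)^2dx$. Then
\[
\Bigl|V_j(t)-\frac{e_1-e_2}{2\sqrt2\,p''(1)}\,T^{-3/2}\Bigr|\le C\delta T^{-7/4},
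\qquad
e_1-e_2=\frac{M_1^2-M_2^2}{2\sqrt{\pi\nu}}\bigl(1+O(\delta^2)\bigr).
\]
Thus the rate $T^{-3/2}$ is attained if $M_1^2\ne M_2^2$, and $|V_j(t)|\le C\delta T^{-7/4}$ otherwise.
\end{cor}

\subsection{Discussion}
The cases $(n,\alpha)=(2,3/2)$ and $(3,7/4)$ of Theorem~\ref{thm:main} and Corollary~\ref{cor:koike} contain Theorems~2.1 and~2.2 of~\cite{K3}, respectively. Those theorems also impose decay conditions on the primitives of $u_{0i}$, which we do not need. The case $(2,7/4)$ shows that the refined estimate already holds for $H^4$ data. The dichotomy in Corollary~\ref{cor:V} is Koike's~\cite{K2,K3}.

\section{Proofs}\label{sec:proofs}
After constructing local solutions, we proceed in three steps. Step~(i) is a rough bound for all time derivatives (Section~\ref{sec:energy}). Step~(ii) is a sharp bound for a scalar heat equation (Section~\ref{sec:heat}). Step~(iii) reduces the system to that equation (Section~\ref{sec:nonlinear}). No result of~\cite{K1,K2,K3,LZ97} is used. We quote only textbook facts on linear parabolic equations and Sobolev spaces, and state them where they are needed.

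\subsection{Normalization and notation}
Replacing $(x,u,p,\nu,\mu_j)$ by $(x/c,u/c,p/c^2,\nu/c^2,\mu_j/c)$ preserves the form of \eqref{eq:main} and divides $u_i$, $\theta_i$, $\xi_i$, and $\gamma_i\partial_x\theta_i$ by $c$. We may therefore assume $c=1$. Put $a=p''(1)/2$, $\beta=\nu/2$, and
\[
\tau=a(v-1),\qquad w=au,\qquad \sigma=a\bigl(\mathcal C_1(v,u)+p(1)\bigr),\qquad \mu=dx+\sum_j\mu_j\delta_{x_j},
\]
where $\delta_{x_j}$ is a Dirac mass and $w(x_j,t)=aV_j(t)$. Then $u_1=(w-\tau)/2$, $u_2=(w+\tau)/2$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:sys}
\tau_t=w_x,\qquad \int w_t\varphi\,d\mu=-\int\sigma\varphi_x\,dx\quad(\varphi\in H^1(\R)),\qquad
\sigma=\tau+f(\tau)+\frac\nu v\tau_t ,
\end{equation}
with $w(t)\in H^1(\R)$ and a smooth function $f(\tau)=-\tau^2+O(\tau^3)$. The second equation says that $w_t=\sigma_x$ on $\R_*$ and $\mu_jw_t=\jump\sigma$ at $x_j$. We write
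\[
D_1=\partial_t+\partial_x,\qquad D_2=\partial_t-\partial_x,\qquad L_i=D_i-\beta\partial_x^2 .
\]
The reflection $(x,w)\mapsto(-x,-w)$ preserves the form of the problem and sends $(u_1,\theta_1,\xi_1,\gamma_2\partial_x\theta_2)$ to $-(u_2,\theta_2,\xi_2,\gamma_1\partial_x\theta_1)$. So we prove each estimate for $i=1$ only.

We use the weights
\[
W_i=T^{(\alpha-1)/2}d_i^{-\alpha},\qquad W=W_1+W_2,\qquad \omega=W_1+T^{7/4}d_1^{-\alpha}d_2^{-3/2}.
\]
They satisfy
\begin{gather}
T^{1/8}d_i^{-\alpha}\le W_i\le T^{-1/2},\qquad \textstyle\int W\,dx\le C,\label{eq:W1}\\
T^{-3/2}\omega\le d_1^{-\alpha}\bigl(T^{-9/8}+T^{1/4}d_2^{-3/2}\bigr)\le2T^{-1/2}d_1^{-\alpha},\label{eq:W2}\\
\min(d_2^{-3/2},W_2)+T^{1/8}d_2^{-\alpha}+T^{-1/4}W+TW_1W_2\le C\omega .\label{eq:W3}
\end{gather}
The first two lines are immediate from $d_i\ge\sqrt T$. The first two terms in \eqref{eq:W3} are at most $\min(W_2,T^{7/4-\alpha}d_2^{-3/2})$. This is at most $C\omega$, because $d_1\le d_2+2T$ forces $d_1\le2d_2$ or $d_1\le4T$. For the third term use $T^{-1/4}W_2\le T^{1/8}d_2^{-\alpha}$. For the fourth, $\max(d_1,d_2)\ge T$ gives $\min(W_1,W_2)\le T^{-5/4}$.

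We also need two standard forms of the Gagliardo--Nirenberg inequalities~\cite{Ni59}. On an interval of length at least $\ell>0$, with constants depending only on $\ell$ and the indices,
\begin{align}
\|g^{(k_1)}\cdots g^{(k_r)}\|_{L^2}&\le C\|g\|_{L^\infty}^{r-1}\|g\|_{H^k}&&(k_1+\dots+k_r\le k),\label{eq:GN1}\\
\|g^{(m)}\|_{L^\infty}&\le C\|g\|_{L^\infty}^{1-m/k}\|g\|_{C^k}^{m/k}&&(0<m<k).\label{eq:GN2}
\end{align}

\subsection{Local solutions}
For $n\ge1$ let $\cY_n=\bigcap_{k=0}^nH^k(0,3;H^{2n-2k}(\R_*))$. We recall two facts.

\smallskip
(F1) The space $\cY_n$ is a Banach algebra of bounded functions, on which smooth functions vanishing at $0$ act smoothly by composition. For $k<n$, the operator $\partial_t^k$ is bounded from $\cY_n$ to $C([0,3];H^{2n-1-2k}(\R_*))$. The map $q\mapsto(\partial_t^kq(0))_{k<n}$ into $\prod_{k<n}H^{2n-1-2k}(\R_*)$ has a bounded right inverse. For the trace statements see~\cite[Chapter~4, \S2]{LM72}.

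\smallskip
(F2) (Lions' theorem; see~\cite[\S\S26--27]{Wl87}.) Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Gelfand triple of separable Hilbert spaces. Let $A\colon\mathcal V\to\mathcal V'$ be bounded, with $\|U\|_{\mathcal V}^2\le C(\langle AU,U\rangle+\|U\|_{\mathcal H}^2)$. Given $g\in H^n(0,3;\mathcal V')$ and $U^0$, put $U^{k+1}=\partial_t^kg(0)-AU^k$, and suppose that $U^0,\dots,U^{n-1}\in\mathcal V$ and $U^n\in\mathcal H$. Then the problem $U_t+AU=g$, $U(0)=U^0$, has a unique solution in $H^n(0,3;\mathcal V)\cap C^n([0,3];\mathcal H)$. Its norm is at most $C(\|g\|+\sum_k\|U^k\|_{\mathcal H})$, and $\partial_t^kU(0)=U^k$.

\begin{lem}\label{lem:local}
If \eqref{eq:compat} holds and $\epsilon=\|(\tau,w)(0)\|_{2n}$ is small, then \eqref{eq:main} has a unique solution on $[0,3]$ with the regularity \eqref{eq:class}. It satisfies \eqref{eq:sobolev} on that interval, with $\epsilon$ in place of $\delta$. For $0<t<3$, the pair $(\tau,w)$ is a $C^\infty$ function of $t$ with values in $H^1(\R_*)\times H^1(\R)$, and it again satisfies \eqref{eq:compat}.
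\end{lem}

\begin{proof}
\emph{Uniqueness.} Consider two solutions with $v$, $1/v$, and $w_x$ bounded. Their difference satisfies $\hat\sigma=\nu\hat w_x/v+O(|\hat\tau|)$. Testing with $\hat w$ gives $\frac d{dt}(\int\hat w^2d\mu+\int\hat\tau^2dx)\le C\int\hat\tau^2dx$, and Gronwall's inequality applies.

\emph{The linear problem.} Replace the last equation of \eqref{eq:sys} by $\sigma=\tau+\nu\tau_t+N$ with a given $N\in\cY_n$. This problem has the form in (F2), with $U=(\tau,w)$, $\mathcal H=L^2(dx)\times L^2(\mu)$, $\mathcal V=L^2(dx)\times H^1(\R)$, and $\langle AU,U\rangle=\nu\|w_x\|_0^2$. The formal time derivatives at $t=0$ satisfy
\[
\tau^{k+1}=\partial_xw^k,\qquad w^{k+1}=\partial_x\sigma^k\ \text{ on }\R_*,\qquad \mu_jw^{k+1}(x_j)=\jump{\sigma^k}(x_j),
\]
where $\sigma^k=\tau^k+\nu\partial_xw^k+\partial_t^kN(0)\in H^{2n-1-2k}(\R_*)$. Hence (F2) applies when $w^0,\dots,w^{n-1}$ are continuous on $\R$. It gives the case $k=n$ of
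\[
\tau_t\in H^k(0,3;H^{2n-2k}(\R_*)).
\]
If this holds for some $k\ge1$, then $\sigma_{xx}=\tau_{tt}$ gives $\sigma\in H^{k-1}(0,3;H^{2n-2k+2}(\R_*))$. Solving the ODE $\nu\tau_t+\tau=\sigma-N$ then gives the case $k-1$. Thus
\begin{equation}\label{eq:linear}
\|\tau_t\|_{\cY_n}+\|w\|_{C^n([0,3];L^2(\mu))}\le C\bigl(\|(\tau,w)(0)\|_{2n}+\|N\|_{\cY_n}\bigr).
\end{equation}

\emph{The nonlinear problem.} Now compute $(\tau^k,w^k)$ from the nonlinear equations. Then \eqref{eq:compat} says exactly that $w^0,\dots,w^{n-1}$ are continuous. Consider the closed set of $q\in\cY_n$ with $\|q\|_{\cY_n}\le C_1\epsilon$ and $\partial_t^kq(0)=\tau^{k+1}$ for $k<n$. By (F1) it is nonempty if $C_1$ is large. For such $q$ put
\[
\tilde\tau=\tau(0)+\int_0^tq\,ds,\qquad N=f(\tilde\tau)+\nu\bigl((1+\tilde\tau/a)^{-1}-1\bigr)q .
\]
The linear problem with this $N$ has the same formal derivatives as the nonlinear one, so it is solvable. Since $N$ is quadratic, \eqref{eq:linear} shows that $q\mapsto\tau_t$ is a contraction of our set for small $\epsilon$. The fixed point has the stated regularity and bounds by (F1) and \eqref{eq:linear}.

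\emph{Smoothness in time.} For $\kappa$ near $1$, the pair $(\tau(\kappa t),\kappa w(\kappa t))$ solves \eqref{eq:sys} with the stress law $\sigma=\kappa^2(\tau+f(\tau))+\kappa\nu\tau_t/v$. Solve that problem by the same contraction in $\cY_1$, where no trace of $q$ need be prescribed. The contraction depends smoothly on $\kappa$, and so does its fixed point $q_\kappa\in C([0,3];H^1(\R_*))$. By uniqueness, $q_\kappa(t)=\kappa\tau_t(\kappa t)$. Hence $\tau$ and $\sigma$ are smooth in $t\in(0,3)$ with values in $H^1(\R_*)$. By \eqref{eq:sys}, $w$ is smooth with values in $H^1(\R)$. In particular its time derivatives are continuous in $x$, which is \eqref{eq:compat}.
\end{proof}

Fix a small $\varepsilon>0$, independent of $\delta$. Until the end of the proof of Theorem~\ref{thm:main}, we consider a solution on $[0,t_*]$, with $t_*\ge2$, such that
\begin{equation}\label{eq:apriori}
\mathcal N(t)\coloneqq\|(\tau,w)(t)\|_{2n}+\sqrt T\,\|(\tau,\tau_t)(t)\|_{L^\infty}\le\varepsilon\qquad(0\le t\le t_*).
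\end{equation}
By Lemma~\ref{lem:local} it extends beyond $t_*$ and is smooth in $t>0$. No constant below depends on $t_*$. We write
\[
g=\cO(\rho)\quad\text{if}\quad|\partial_t^mg|\le C_mT^{-m/2}\rho\ \text{ on }\R_*\times[1,t_*]\text{ for every }m\ge0 .
\]
Thus $\cO(\rho)\cO(\rho')=\cO(\rho\rho')$ and $\partial_t\cO(\rho)=\cO(T^{-1/2}\rho)$. The ordinary symbol $O$ says nothing about derivatives.

\subsection{Estimates of time derivatives}\label{sec:energy}

\begin{prop}\label{prop:rough}
We have $w,\sigma=\cO(\delta T^3\jb x^{-\alpha})$. Moreover, $|\tau|+|w|\le C\delta\jb x^{-\alpha}$ for $0\le t\le1$.
\end{prop}

\begin{proof}
Fix $x_0\in\R_*$ and $t_0\in[1,t_*]$, and put
\[
\phi(x)=e^{-|x-x_0|/t_0},\qquad \partial=\sqrt{t_0}\,\partial_t,\qquad \Lambda=\delta t_0^3\jb{x_0}^{-\alpha}.
\]
The stress law gives
\[
\partial^m\sigma=\partial^m\tau+\frac\nu v\partial^m\tau_t+r_m,\qquad r_m=\partial^mf(\tau)+\nu[\partial^m,v^{-1}]\tau_t .
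\]
Apply $\partial^m$ to \eqref{eq:sys} and test with $\phi\,\partial^mw$. Since $|\phi'|\le\phi/t_0$, Young's inequality shows that $E_m=\int\phi(\partial^mw)^2d\mu+\int\phi(\partial^m\tau)^2dx$ satisfies
\begin{equation}\label{eq:energy}
E_m'+\frac\nu2\int\phi(\partial^m\tau_t)^2dx\le\frac C{t_0}E_m+C\int\phi\,r_m^2\,dx .
\end{equation}

For $m=0$, the last term is at most $C\varepsilon^2E_0/T\le E_0/(2T)$. Also $E_0(0)\le C\delta^2t_0^{9/2}\jb{x_0}^{-2\alpha}$, because $\jb{x_0}\le\jb x\jb{x-x_0}$ and $2\alpha+1\le9/2$. Gronwall's inequality yields
\begin{equation}\label{eq:E0}
\sup_{[0,t_0]}E_0+\int_0^{t_0}\!\!\int\phi\,\tau_t^2\,dxdt\le C\Lambda^2/t_0 .
\end{equation}

For $m\ge1$ let $I_m=[(1-2^{-m})t_0,t_0]$. Write $\|g\|_I^2=\int_I\int\phi g^2\,dxdt$, with $d\mu$ in place of $dx$ for $w$ and its time derivatives, and set $A_m=\sum_{k\le m}\|\partial^k\tau\|_{I_m}$. By \eqref{eq:E0}, $A_1+\|w\|_{I_1}\le C\Lambda$. We claim that
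\begin{equation}\label{eq:rm}
\|r_k\|_{I_m}\le C_mt_0^{-1/2}A_m\quad(k\le m),\qquad\text{and hence}\qquad\|\partial^{m-1}\sigma\|_{I_m}\le C_mA_m .
\end{equation}
Indeed, \eqref{eq:apriori} gives $|\tau|\le Ct_0^{-1/2}$ and $|\partial\tau|\le C$ on $I_1$. We apply \eqref{eq:GN1} for fixed $x$ in the variable $t/\sqrt{t_0}$. The choice $g=\tau$ handles $\partial^kf(\tau)$, since $f$ is quadratic. The commutator is $t_0^{-1/2}$ times a sum, with bounded coefficients, of products of derivatives of $g=\partial\tau$ of total order at most $k-1$. This proves \eqref{eq:rm}.

Choose a cutoff $0\le\chi(t)\le1$ that vanishes at the left end of $I_m$, equals $1$ on $I_{m+1}$, and has $|\chi'|\le C_m/t_0$. Multiplying \eqref{eq:energy} by $t_0\chi^4$ and integrating gives
\[
\|\chi^2\partial^{m+1}\tau\|_{I_m}\le C_m\bigl(\|\chi\partial^mw\|_{I_m}+A_m\bigr).
\]
Testing the equation for $\partial^{m-1}w$ with $\sqrt{t_0}\,\chi^2\phi\,\partial^mw$ gives
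\[
\|\chi\partial^mw\|_{I_m}^2\le\|\partial^{m-1}\sigma\|_{I_m}\bigl(\|\chi^2\partial^{m+1}\tau\|_{I_m}+\|\chi\partial^mw\|_{I_m}\bigr).
\]
Together these imply $A_{m+1}+\|\partial^mw\|_{I_{m+1}}\le C_mA_m$. By induction, $\|\partial^m(\tau,w,\sigma)\|_{I_{m+1}}\le C_m\Lambda$ for all $m\ge0$.

Let $g$ be $\partial^mw$ or $\partial^m\sigma$. Since $w_x=\tau_t$ and $\sigma_x=w_t$, the functions $g,g_t,g_x,g_{xt}$ have $L^2$ norm at most $C_m\Lambda$ on a rectangle of fixed size in $\R_*\times I_{m+3}$ containing $(x_0,t_0)$. The one-dimensional Sobolev inequality in each variable gives $|g(x_0,t_0)|\le C_m\Lambda$. This is the first assertion.

For the second, take $t_0=1$ and $t\le1$, and consider
\[
\Sigma=\int_0^t\sigma\,ds=a\nu\log\frac v{v_0}+\int_0^t(\tau+f(\tau))\,ds .
\]
On $\R_*$ we have $\Sigma_x=w(t)-w(0)$. So \eqref{eq:E0} and Sobolev's inequality give $|\Sigma|\le C\delta\jb x^{-\alpha}$, and Gronwall's inequality gives the same bound for $\tau$. Finally, on the whole line,
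\[
w_t-\nu w_{xx}=\partial_x(\sigma-\nu w_x)-\sum_j\mu_jw_t(x_j,t)\delta_{x_j}.
\]
Here $|\sigma-\nu w_x|\le C|\tau|$, and $|w_t(x_j,t)|\le C\delta$ by Lemma~\ref{lem:local}. Duhamel's formula on $[0,1]$ gives the bound for $w$.
\end{proof}

Bounds pass from $\sigma$ to $\tau$ because the stress law is a damped ODE.

\begin{lem}\label{lem:ode}
Let $\|\cdot\|$ be either the absolute value at a fixed $x\in\R_*$ or the norm $\|\cdot\|_k$ with $1\le k\le2n$. Let $0<\rho(t)\le C$ satisfy $\rho(s)\le C(1+t-s)^C\rho(t)$ for $s\le t$. Suppose that, on $[1,t_*]$, $\|\tau\|$ and $\|\sigma\|$ are sufficiently small, $\|\tau(1)\|\le C\rho(1)$, and $\|\partial_t^m\sigma\|\le C_mT^{-m/2}\rho$ for all $m$. Then $\|\partial_t^m\tau\|\le C_m'T^{-m/2}\rho$ for all $m$.
\end{lem}

\begin{proof}
The stress law reads $\nu\tau_t+\tau=\sigma+Q(\tau,\sigma)$, with $Q$ smooth and vanishing to second order at the origin. This is an ODE in a Banach algebra, so $\tau$ is smooth in $t$ for the norm considered. Differentiate $m$ times and assume the result for lower orders. The equation of order $m-1$ bounds $\partial_t^m\tau(1)$ when $m\geq1$. The chain rule and smallness give
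\[
\|(\nu\partial_t+1)\partial_t^m\tau\|\le\tfrac12\|\partial_t^m\tau\|+C_mT^{-m/2}\rho ,
\]
also for $m=0$. Hence
\[
\|\partial_t^m\tau(t)\|\le C_me^{-(t-1)/(2\nu)}\rho(1)+C_m\int_1^te^{-(t-s)/(2\nu)}(s+1)^{-m/2}\rho(s)\,ds\le C_m'T^{-m/2}\rho(t).\qedhere
\]
\end{proof}

\subsection{Pointwise estimates for a scalar heat equation}\label{sec:heat}
The next lemma is the only large-time convolution estimate needed for Theorem~\ref{thm:main}. We put $\Delta=\sum_j\delta_{x_j}$. Inequalities involving $\Delta$ are inequalities between measures.

\begin{lem}\label{lem:heat}
Let $1<b<2$, let $t_0\in\{0,1\}$, and let $|M_1|$ be small. Suppose that $z\in C([t_0,t_*];L^2(\R))$, that $d_1^bz$ is bounded, and that $L_1z+\partial_x(\theta_1z)=\partial_xR+h$ in the sense of distributions on $\R\times(t_0,t_*)$. If
\begin{gather*}
|h|\le Bd_1^{-b}\bigl(T^{-9/8}+T^{1/4}d_2^{-3/2}+\Delta\bigr),\qquad|R|\le Bd_1^{-b}\bigl(T^{-1/2}+\Delta\bigr),\\
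|z(x,t_0)|\le Bd_1(x,t_0)^{-b},\qquad\Bigl|\int z(x,t)\,dx\Bigr|\le BT^{(1-b)/2},
\end{gather*}
then $|z|\le CBd_1^{-b}$.
\end{lem}

\begin{proof}
Moving $\theta_1z$ into $R$ adds $C|M_1|\sup d_1^b|z|$ to $B$, and this can be absorbed at the end. So we drop that term and take $B=1$. Let $K(x,t)=(4\pi\beta t)^{-1/2}e^{-(x-t)^2/(4\beta t)}$ for $t>0$, and $K=0$ for $t\le0$. On $\{t\ge0\}$ consider the measures
\[
\fm_0=\bigl(T^{-9/8}+T^{1/4}d_2^{-3/2}+\Delta\bigr)dxdt+dx\otimes\delta_{t=t_0},\qquad
\fm_1=\bigl(T^{-1/2}+\Delta\bigr)dxdt .
\]
We first show that, with convolution in space and time,
\begin{equation}\label{eq:kato}
K*\fm_0+|K_x|*\fm_1\le C .
\end{equation}
For the terms independent of $x$, use $\int K\,dx=1$ and $\int|K_x|\,dx\le Ct^{-1/2}$. For $\Delta$, use $|K_x|\le C(1+|x|/t)K$ and
\[
\int_0^\infty\frac{|x|}tK\,dt=\int_0^\infty K\,dt=\min(1,e^{x/\beta})\qquad(x\neq0),
\]
where the first equality is the substitution $t\mapsto x^2/t$. For the remaining term put $S=s+1\le T$. The functions $K(\cdot,t-s)$ and $S^{1/4}d_2(\cdot,s)^{-3/2}$ have bounded integrals and are centered at $T-S$ and $-S$. Both are $O(T^{1/4}r^{-3/2})$ at distance $r$ from their centers, and at least one is $O(T^{-1/2})$. Their spatial convolution is therefore at most $CT^{1/4}(|x-T+2S|+\sqrt T)^{-3/2}$, whose integral in $S$ is bounded. This proves \eqref{eq:kato}.

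For $r\ge1$, evaluate \eqref{eq:kato} at $T=2r^2$, $x=T+2r$. On $\{d_1(y,s)\le r\}$ we then have $K(x-y,t-s)\ge1/(Cr)$ and $|K_x(x-y,t-s)|\ge1/(Cr^2)$. Hence $\fm_k\{d_1\le r\}\le Cr^{1+k}$; for $r<1$ the set is empty. Since $1<b<2$, dyadic summation gives
\begin{equation}\label{eq:dyadic}
\int_{d_1\le r}d_1^{1-b}\,d\fm_0+\int_{d_1\le r}d_1^{-b}\,d\fm_1\le Cr^{2-b},\qquad\int_{d_1>r}d_1^{-b}\,d\fm_0\le Cr^{1-b}.
\end{equation}

Put $\tilde h=h+z(t_0)\otimes\delta_{t=t_0}$. Subtract from Duhamel's formula its integral in $x$, multiplied by $K(x,T)$. This gives
\[
z(x,t)-K(x,T)\int z(y,t)\,dy=\iint\bigl[K(x-y,t-s)-K(x,T)\bigr]\tilde h+\iint K_x(x-y,t-s)R,
\]
with integration over $\R\times[t_0,t]$. Let $r=d_1(x,t)$. The second term on the left is $O(r^{-b})$. The region $d_1(y,s)>r/2$ contributes $O(r^{-b})$ to the right side, by \eqref{eq:kato}, \eqref{eq:dyadic}, and $K(x,T)\le C/r$.

Suppose that $d_1(y,s)\le r/2$. The function $(x,t)\mapsto|x-t|+\sqrt{|t|}$ is subadditive, so it is at least $r/2$ on the segment from $(x,T)$ to $(x-y,T-S)$. On that segment, $|K_x|\le Cr^{-2}$ and $|D_1K|\le Cr^{-3}$. The square bracket is thus at most $C(|y-S|r^{-2}+Sr^{-3})\le Cd_1(y,s)r^{-2}$ in absolute value. By \eqref{eq:dyadic}, this region also contributes $O(r^{-b})$.
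\end{proof}

We first apply the lemma to $\xi_1$. Call $T^{-k/2}g_0((x+T)/\sqrt T)$ a \emph{wave of order $k$} if each derivative of its profile $g_0(y)$, including $g_0$ itself, is $O(\delta e^{-y^2/C})$. By \eqref{eq:theta}, $\theta_2$ is a wave of order $1$. Orders add under multiplication, $\partial_x$ raises the order by $1$, and $D_2$ raises it by $2$. Since $\partial_t=\partial_x+D_2$, a wave of order $k$ is $\cO(\delta T^{(1-k)/2}W_2)$. By reflection, $\theta_1=\cO(\delta W_1)$. Define
\begin{gather*}
Y=\tfrac\beta4(\theta_2\partial_x\theta_2-D_2\theta_2),\qquad\Theta=-\tfrac12(\beta\partial_x-\theta_2)D_2\theta_2,\\
\eta=\tfrac14\theta_2^2+Y,\qquad\zeta_1=\xi_1+\eta,
\end{gather*}
and define $\zeta_2$ by reflection. The waves $Y$, $\Theta$, and $L_2Y$ have orders $3$, $4$, and $5$. From $L_1=L_2+2\partial_x$ we get $L_1\eta=\partial_x(\theta_2^2/2)+\Theta+L_2Y$, so that
\begin{equation}\label{eq:zeta}
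L_1\zeta_1+\partial_x(\theta_1\zeta_1)=h_1\coloneqq\Theta+L_2Y+\partial_x(\theta_1\eta).
\end{equation}
All derivatives of $\theta_1\eta$ are $O(\delta e^{-(|x|+T)/C})$. In particular, $h_1-\Theta=O(\delta T^{-2}W_2)$.

\begin{lem}\label{lem:zeta}
For $k,m\ge0$ and $t\ge0$, we have $|\partial_t^k\partial_x^m\zeta_i|\le C_{k,m}\delta T^{-(k+m)/2}\min(d_i^{-3/2},W_i)$.
\end{lem}

\begin{proof}
Since $T^{\alpha-3/2}d_1^{-\alpha}\le W_1$, it suffices to prove the bound with $T^{b-3/2}d_1^{-b}$ in place of the minimum, for $b=3/2$ and $b=\alpha$. Gaussian decay and $d_1\le d_2+2T$ give
\[
|\partial_t^k\partial_x^mh_1|\le C_{k,m}\delta T^{-(k+m)/2}\cdot T^{b-3/2}d_1^{-b}\cdot T^{1/4}d_2^{-3/2}.
\]
The function $z=T^{m/2}\partial_x^m\zeta_1$ decays rapidly in $x$, locally uniformly in $t$. It solves the equation of Lemma~\ref{lem:heat} with
\[
h=T^{m/2}\partial_x^mh_1,\qquad R=\tfrac m2T^{m/2-1}\partial_x^{m-1}\zeta_1-T^{m/2}[\partial_x^m,\theta_1]\zeta_1,
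\]
where $R=0$ for $m=0$. Its integral is $\int\eta\,dx=O(\delta T^{-1/2})$ for $m=0$, and zero otherwise. By induction on $m$, the lemma applies on $[0,t]$ with $B=C_m\delta T^{b-3/2}$. This proves the case $k=0$. Induction on $k$, using \eqref{eq:zeta} and $T^{1/4}d_2^{-3/2}\le T^{-1/2}$, gives the rest.
\end{proof}

\subsection{Nonlinear estimates}\label{sec:nonlinear}
By \eqref{eq:sys}, there are constants $b_1,b_2$ and smooth functions $g_1,g_2$ such that
\begin{equation}\label{eq:law}
\tfrac12(\sigma-\tau)=\beta\tau_t-\tfrac12\tau^2+b_1\tau\tau_t+b_2\tau^3+g_1(\tau)\tau^2\tau_t+g_2(\tau)\tau^4 .
\end{equation}
Rewriting the right side in terms of $\sigma$ will produce the polynomial
\[
F=\beta\sigma_t-\tfrac12\sigma^2-2\beta^2\sigma_{tt}+(b_1+4\beta)\sigma\sigma_t+(b_2-1)\sigma^3 .
\]
Our new unknowns and their remainders are
\[
Z_1=\tfrac12(w-\sigma+F),\qquad Z_2=\tfrac12(w+\sigma-F),\qquad z_i=Z_i-\theta_i-\zeta_i .
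\]
The reflection sends $Z_1$ to $-Z_2$, and
\begin{equation}\label{eq:inverse}
w=Z_1+Z_2,\qquad\sigma=Z_2-Z_1+F .
\end{equation}

\begin{prop}\label{prop:X}
If $\delta$ is small, then
\[
X\coloneqq\sup_{\R_*\times[1,t_*]}\bigl(d_1^\alpha|z_1|+d_2^\alpha|z_2|+|\sigma|/W\bigr)\le C\delta .
\]
\end{prop}

\begin{proof}
The polynomial $F$ is cubic and $d_i\le2T\jb x$. So Proposition~\ref{prop:rough} and Lemma~\ref{lem:zeta} give
\begin{equation}\label{eq:rough}
z_i=\cO(\delta T^{11}d_i^{-\alpha}),\qquad\sigma=\cO(\delta T^{11}W).
\end{equation}
In particular $X$ is finite, depends continuously on $t_*$, and is at most $C\delta$ when $t_*=2$. By continuity it suffices to prove the proposition assuming $X\le1$. Put
\[
B=\delta+X^{99/100}\delta^{1/100}\le2 .
\]
We shall show that $X\le CB$. Young's inequality then gives $X\le C\delta$.

\smallskip
\emph{Step 1: Interpolation.}
Each $t\in[1,t_*]$ lies in a subinterval of length $\sqrt T/2$. On it, for fixed $x$, all our weights vary by bounded factors. Rescale this interval to unit length, and interpolate between the definition of $X$ and \eqref{eq:rough}. For $m\ge1$ use \eqref{eq:GN2} with $k=100m$, and for $m=0$ take the geometric mean with the same exponents. Since $11/100<1/8$, we obtain
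\begin{equation}\label{eq:zO}
z_i=\cO(BT^{1/8}d_i^{-\alpha}),\qquad\sigma=\cO(BT^{1/8}W).
\end{equation}
By \eqref{eq:W1}, this implies $Z_i=\cO(BW_i)$ and $F=\cO(BW)$. Now \eqref{eq:inverse} removes the loss $T^{1/8}$ from $\sigma$. Lemma~\ref{lem:ode} then applies with $\rho=BW$, since $\tau(\cdot,1)$ is controlled by Proposition~\ref{prop:rough}. Thus
\begin{equation}\label{eq:sharp}
Z_i=\cO(BW_i),\qquad w,\sigma,\tau=\cO(BW),\qquad F=\cO(BT^{-1/2}W).
\end{equation}

\smallskip
\emph{Step 2: The equation between the particles.}
From \eqref{eq:law} we get first $\tau=\sigma+\cO(BT^{-1/2}W)$ and then $\tau=\sigma-2\beta\sigma_t+\sigma^2+\cO(BT^{-1}W)$. One more substitution gives
\begin{equation}\label{eq:tau}
\tau=\sigma-2F+\varrho,\qquad\varrho=\cO(BT^{-3/2}W),\qquad\text{so that}\qquad u_1=Z_1+\tfrac12(F-\varrho).
\end{equation}
Write $Z=Z_1$, and let $P=Z_t+Z_x$, computed on $\R_*$. There $D_1(w-\sigma)=\partial_t(\tau-\sigma)$, and so
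\[
2P=-2F_t+\varrho_t+D_1F=-D_2F+\varrho_t .
\]
By the chain rule, $D_2F=F'D_2\sigma$, where $F'$ is the linearization of $F$ at $\sigma$. This is the operator $\beta\partial_t-\sigma$ plus an operator that maps $\cO(\rho)$ into $\cO(T^{-1}\rho)$. Moreover, $D_2\sigma=\partial_t(\sigma-w)=F_t-2Z_t$. Therefore
\[
P=F'\bigl(Z_t-\tfrac12F_t\bigr)+\tfrac12\varrho_t
=(\beta\partial_t-\sigma)\bigl(Z_t-\tfrac12F_t\bigr)+\cO(BT^{-3/2}\omega).
\]
Here and in the rest of this step we use \eqref{eq:W3}. By \eqref{eq:inverse} and \eqref{eq:sharp},
\[
-\sigma Z_t=ZZ_t-(Z_2+F)Z_t=ZZ_t+\cO(BT^{-3/2}\omega).
\]
Next, $\sigma-\theta_2=\zeta_2+z_2-Z_1+F=\cO(B\omega)$. Using $\partial_t=\partial_x+D_2$ and Burgers' equation $D_2\theta_2=\partial_x(\beta\partial_x\theta_2-\theta_2^2/2)$, we obtain in turn
\begin{equation}\label{eq:Ftheta}
F=\beta\partial_x\theta_2-\tfrac12\theta_2^2+\cO(BT^{-1/2}\omega),\qquad F_t=D_2\theta_2+\cO(BT^{-1}\omega),
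\end{equation}
and $-\frac12(\beta\partial_t-\sigma)F_t=\Theta+\cO(BT^{-3/2}\omega)$. Altogether,
\begin{equation}\label{eq:P}
P=\beta Z_{tt}+ZZ_t+\Theta+\cO(BT^{-3/2}\omega).
\end{equation}
In particular, by \eqref{eq:W2} and \eqref{eq:W3},
\begin{equation}\label{eq:Psize}
P=\cO(BT^{-1}\omega),\qquad|P-\Theta|\le CBT^{-1/2}d_1^{-\alpha}.
\end{equation}

\smallskip
\emph{Step 3: The particles.}
At $x_j$, both $d_1$ and $d_2$ are comparable to $T$. Newton's law and \eqref{eq:sharp} give
\[
\jump\sigma(x_j,t)=\mu_jw_t(x_j,t)=\cO(BT^{-1-\alpha/2})=\cO(BT^{-\alpha}).
\]
Since $w$ is continuous, $\jump Z=\frac12\jump{F-\sigma}=\cO(BT^{-\alpha})$ as well. Hence the measures
\[
\mathcal J=\sum_j\jump Z(x_j,t)\,\delta_{x_j},\qquad\mathcal J'=\sum_j\jump{Z+\beta Z_t+Z^2/2}(x_j,t)\,\delta_{x_j}
\]
are bounded in absolute value by $CBd_1^{-\alpha}\Delta$.

\smallskip
\emph{Step 4: The heat equation.}
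As a distribution on the whole line, $\partial_xZ=P-Z_t+\mathcal J$. Hence $\partial_x^2Z=Z_{tt}+(\partial_x-\partial_t)(P+\mathcal J)$, and we have the exact identity
\[
L_1Z+\partial_x(Z^2/2)=(P-\beta Z_{tt}-ZZ_t)+(\beta\partial_t+Z)P+\mathcal J'-\beta\partial_x(P+\mathcal J).
\]
Subtracting the equations for $\theta_1$ and $\zeta_1$ gives $L_1z_1+\partial_x(\theta_1z_1)=\partial_xR+h$, where
\begin{align*}
h&=(P-\beta Z_{tt}-ZZ_t-\Theta)+(\beta\partial_t+Z)P+(\Theta-h_1-\beta\partial_x\Theta)+\mathcal J',\\
R&=-\beta(P-\Theta+\mathcal J)-\tfrac12(\zeta_1+z_1)^2 .
\end{align*}
We check the hypotheses of Lemma~\ref{lem:heat} with $b=\alpha$, $t_0=1$, and $CB$ in place of $B$.

The first two terms of $h$ are $O(BT^{-3/2}\omega)$ by \eqref{eq:P} and \eqref{eq:Psize}. So is the third, which is $O(\delta T^{-2}W_2)$. Thus \eqref{eq:W2} and Step~3 give the bound for $h$. The bound for $R$ follows from \eqref{eq:Psize}, Step~3, and
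\[
(\zeta_1+z_1)^2\le CB\bigl(d_1^{-3}+T^{1/4}d_1^{-2\alpha}\bigr)\le CBT^{-1/2}d_1^{-\alpha}.
\]
The bound at $t=1$ is contained in \eqref{eq:rough}. Finally, $\int\tau\,dx$ and $\int w\,d\mu$ are conserved, as one sees by testing \eqref{eq:sys} with wide cutoffs. So $\int u_1\,dx=M_1-\frac12\sum_j\mu_jw(x_j,t)$. Since $\int\theta_1\,dx=M_1$ and $\int\xi_1\,dx=0$, \eqref{eq:tau} gives
\[
\int z_1\,dx=-\frac12\sum_j\mu_jw(x_j,t)-\int\Bigl(\eta+\frac{F-\varrho}2\Bigr)dx=O(BT^{-1/2}).
\]
Lemma~\ref{lem:heat} now yields $|z_1|\le CBd_1^{-\alpha}$, and reflection yields $|z_2|\le CBd_2^{-\alpha}$. With \eqref{eq:sharp}, this proves $X\le CB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The estimates of the last proof now hold with $B\le C\delta$. Combine \eqref{eq:tau} with \eqref{eq:Ftheta}. The terms $\pm\theta_2^2/4$ coming from $\zeta_1$ and $F/2$ cancel, and $\beta/2=\gamma_2$. Hence
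\[
u_1-\theta_1-\xi_1-\gamma_2\partial_x\theta_2=z_1+O(\delta T^{-1/2}\omega).
\]
This gives \eqref{eq:pw} on $[1,t_*]$. On $[0,1]$, each of the four terms on the left is $O(\delta\jb x^{-\alpha})$ by Proposition~\ref{prop:rough} and Lemma~\ref{lem:zeta}, so \eqref{eq:pw} holds there too.

We next claim that
\begin{equation}\label{eq:Hk}
\|\partial_t^m(\tau,w,\sigma)(t)\|_k\le C_m\delta T^{-1/4-m/2}\qquad(0\le k\le2n,\ m\ge0,\ 1\le t\le t_*).
\end{equation}
For $k=0$ this follows from \eqref{eq:sharp} and \eqref{eq:W1}. If it holds for $k-1$, then $w_x=\tau_t$ and $\sigma_x=w_t$ give it for $w$ and $\sigma$ at level $k$. Lemma~\ref{lem:ode} then gives it for $\tau$, since $\|\tau\|_k\le\varepsilon$ and $\|\tau(1)\|_k\le C\delta$.

By \eqref{eq:sharp}, \eqref{eq:Hk}, and Lemma~\ref{lem:local}, assumption \eqref{eq:apriori} implies $\mathcal N\le C\delta$ on $[0,t_*]$. Choose $\delta_*$ with $C\delta_*\le\varepsilon/2$. The function $\mathcal N$ is continuous, and Lemma~\ref{lem:local} both starts the solution and continues it as long as $\mathcal N\le\varepsilon$. So the solution is global and all the estimates hold for every $t_*$. Finally, \eqref{eq:Hk} bounds the derivatives of $V_j$ and gives $\|w_x\|_{2n}=\|\tau_t\|_{2n}\le C\delta T^{-3/4}$ for $t\ge1$, which is square integrable. With Lemma~\ref{lem:local}, this proves \eqref{eq:class} and \eqref{eq:sobolev}.
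\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:koike}]
If $d_2\ge T$, the weight in \eqref{eq:pw} is at most $2d_1^{-\alpha}$. Otherwise $d_1\ge T>d_2$, and
\[
T^{5/4}d_1^{-\alpha}d_2^{-3/2}\le T^{5/4-\alpha}d_2^{-3/2}\le\min(T^{1/2-\alpha},d_2^{-\alpha}).
\]
So the weight is at most $C\Phi_1$ for $\alpha\ge3/2$, and at most $C\Psi_1$ for $\alpha=7/4$. Moreover, $\xi_1=\zeta_1-\eta$ and Lemma~\ref{lem:zeta} give
\[
|\xi_1|+|\partial_x\theta_2|\le C\delta\bigl(d_1^{-3/2}+T^{-1}e^{-d_2^2/(CT)}\bigr)\le C\delta\Phi_1 .
\]
The bound for $V_j$ follows because $aV_j=(u_1+u_2)(x_{j\pm},t)$ and $\theta_i(x_j,t)$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:V}]
The statement is invariant under our scaling, so we keep $c=1$. By \eqref{eq:inverse} and Proposition~\ref{prop:X}, $aV_j=(\zeta_1+\zeta_2)(x_j,t)+O(\delta T^{-7/4})$. Apply Duhamel's formula for $L_1$ to \eqref{eq:zeta}. The initial value and the fluxes containing $\theta_1$ are bounded by Gaussians that move with $K$, so they contribute $O(\delta e^{-T/C})$ at $x_j$.

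A source that is a wave of order $k$ with profile $g_0$ contributes
\[
\int_1^TS^{(1-k)/2}\,\Gamma\Bigl(\frac{x_j-T+2S}{\sqrt T},\frac ST\Bigr)\frac{dS}{\sqrt T}.
\]
Here $\Gamma(\cdot,r)$ is the convolution of $r^{-1/2}g_0(\cdot/\sqrt r)$ with the centered Gaussian density of variance $2\beta(1-r)$. We have $|\Gamma(y,r)|\le C\delta e^{-y^2/C}$ for $0<r<1$, and the same bound for $\partial_r\Gamma$ when $1/4\le r\le3/4$. The values of $S/T$ outside this range contribute $O(\delta e^{-T/C})$. Inside it, take the first argument $y$ of $\Gamma$ as the variable of integration, and note that $S/T=1/2+O(\jb y/\sqrt T)$. The integral is therefore
\[
\tfrac12(T/2)^{(1-k)/2}\int g_0\,dy+O(\delta T^{-k/2}).
\]
Thus $L_2Y$ contributes $O(\delta T^{-2})$. For $\Theta$ we have $\int\Theta\,dx=\frac14\frac d{dt}\int\theta_2^2\,dx=-\frac18e_2T^{-3/2}$. Using reflection for $\zeta_2$, we conclude that
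\[
\zeta_1(x_j,t)=-\tfrac{\sqrt2}8e_2T^{-3/2}+O(\delta T^{-2}),\qquad\zeta_2(x_j,t)=\tfrac{\sqrt2}8e_1T^{-3/2}+O(\delta T^{-2}).
\]
This proves the first formula. By \eqref{eq:theta}, $e_i=e(M_i)$ for an analytic function $e$. It is even by reflection, and $e(M)=M^2/(2\sqrt{\pi\nu})+O(M^4)$. The mean value theorem in the variable $M^2$ gives the second formula.
\end{proof}

\subsection{Concluding remarks}
For large times the particles enter in only three places: the measure $\mu$ in the energy, the jump of $\sigma$ in Step~3, and the total momentum. This is why their number and masses affect only the constants. The proof also covers $J=0$, that is, the Cauchy problem for the fluid alone.

\end{document}
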